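# Generalized Second Law of Thermodynamics for Non-canonical Scalar Field Cosmologies: Classification of the Admissible Corrected Entropies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a flat FRW universe containing dark matter and a non-canonical scalar field, with any Lagrangian and interaction that respect the null energy condition. We derive a necessary and sufficient condition on an arbitrary entropy-area relation for some such universe to obey the generalized second law (GSL) on its event horizon, either throughout its future or throughout its life. For Einstein's equations, the whole-life condition is the convergence of one integral at small area. With the logarithmic correction and coefficients of order unity, the future condition confines the present deceleration parameter to $1+q\lesssim10^{-122}$. When the entropy also modifies the Friedmann equations, there is a threshold just below the volume law. A universe other than de Sitter can obey the GSL for ever if $S\ge\kappa R^3/\ln\ln R$ at large radius for some $\kappa>0$, and cannot if $S=o(R^3/\ln\ln R)$. For $S\propto A^\delta$, a whole life with non-negative energy density is then possible exactly when $3/2<\delta<2$. We also treat the model of Das, Debnath and Mamon analytically on both horizons.

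## 1 Introduction

Supernova observations show that the expansion of the universe is accelerating [1]. Scalar fields with non-canonical kinetic terms are among the candidates for the dark energy that drives it, and they may exchange energy with dark matter [2]. Since neither the Lagrangian nor the interaction is known, conclusions that are independent of both are of particular interest.

Black hole and de Sitter horizons carry a temperature and an entropy $S_0=A/4G$ [3]. Conversely, the Clausius relation on a horizon gives the gravitational field equations, and a modified entropy gives modified Friedmann equations [4]. The GSL demands that the entropy of a horizon plus that of its interior never decrease. Davies [5] proved that the cosmological event horizon cannot shrink when $\rho+p\ge0$. Even so, the GSL can fail there in models for which it holds on the apparent horizon [6, 7].

Quantum effects suggest the logarithmic and power-law corrections

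$$S=S_0+\alpha\ln S_0+\frac{\beta}{S_0}+\text{const},\tag{1}$$

$$S=S_0\left[1-\frac{\lambda}{4-\lambda}\left(\frac{R}{R_\times}\right)^{2-\lambda}\right],\tag{2}$$

where $R$ is the horizon radius and $R_\times$ is a crossover scale. We omit the degenerate values $\lambda=2,4$. Further proposals, reviewed in [8], include the Rényi and Kaniadakis entropies and the Tsallis form $S\propto A^\delta$ with $\delta>0$. The range $1\le\delta\le3/2$ gives Barrow's entropy.

The GSL with such entropies has been examined in [9–14]. Das, Debnath and Mamon [12] tested (1) and (2) graphically on both horizons for one interacting non-canonical model. The inverse problem, of constraining the entropy by the GSL, was raised for the event horizon in [15]. Recently Cruz et al. [16] obtained bounds on the asymptotic exponent of the entropy on the apparent horizon. The work closest to ours in method is that of Sadjadi [17] and of Sadjadi and Jamil [9]. For the area law and its logarithmic correction, with temperature proportional to $H$, they wrote the GSL on the event horizon as the monotonicity of a function of $H$ and the horizon radius, and they studied the isentropic solutions.

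These works test a given model, or give inequalities valid at one instant or in an asymptotic regime. We ask which entropies allow the GSL to hold permanently on the event horizon of *any* model. We answer this for an arbitrary entropy by combining the monotonicity idea of [9, 17] with the boundary condition that defines the event horizon. To our knowledge, the resulting criterion and its thresholds are new.

Section 2 describes the models, and Section 3 gives the rates of change of entropy. Section 4 contains the classification (Result 2) and its consequences. Section 5 discusses them.

## 2 Non-canonical scalar field models with an arbitrary interaction

We set $8\pi G=c=\hbar=1$, so that $S_0=8\pi^2R^2$. The entropy $S(R)$ may be any smooth function on $(0,\infty)$ that is not constant on any interval. Its slope is

$$g(R)=\frac{dS}{dS_0}=\frac{S'(R)}{16\pi^2R},$$

which is called $f'(A)$ in [12]. For (1) and (2) respectively,

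$$g=1+\frac{\alpha}{S_0}-\frac{\beta}{S_0^2},\qquad g=1-\frac\lambda2\left(\frac{R}{R_\times}\right)^{2-\lambda}.\tag{3}$$

The universe is spatially flat, with scale factor $a$, Hubble rate $H$ and deceleration parameter $q=-1-\dot H/H^2$. It contains dust and a field with Lagrangian $\mathcal L(\phi,X)$, $X=\dot\phi^2/2$, which obey

$$\dot\rho_\phi+3H(\rho_\phi+p_\phi)=Q,\qquad \dot\rho_m+3H\rho_m=-Q.\tag{4}$$

The totals satisfy $\dot\rho=-3H(\rho+p)$. We assume the null energy condition $\rho+p=\rho_m+2X\,\partial\mathcal L/\partial X\ge0$. Otherwise $\mathcal L$ and $Q$ are arbitrary, and further fluids may be added.

We write the gravitational equation as

$$\rho+p=-2g_0(R_A)\dot H,\qquad R_A=1/H,\tag{5}$$

with a smooth function $g_0>0$. Two choices are of special interest.

* *Einstein dynamics*, used in [12], has $g_0=1$.
* *Entropic dynamics* has $g_0=g$. It follows from the Clausius relation $(H/2\pi)\,dS=4\pi R_A^3H(\rho+p)\,dt$ on the apparent horizon [4].

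Energy conservation and (5) give

$$d\rho=-6g_0(R_A)R_A^{-3}\,dR_A.\tag{6}$$

This fixes $\rho$ up to a constant, which can be absorbed in the potential.

The model of [2, 12] has Einstein dynamics, $\mathcal L=X^2-V(\phi)$, $Q\propto H\dot\phi^4$ and

$$H^2=\gamma(1+z)^\epsilon+B(1+z)^3,\qquad \gamma,B>0.\tag{7}$$

We take $0<\epsilon<2$, which includes the value $\epsilon=1.1$ used there.

With other potentials and interactions, the Lagrangian $X^2-V$ produces every strictly decreasing $H(t)>0$. To see this, find $\rho$ and $p$ from (5) and (6), fix $0\le\mu<1$, and put

$$\rho_m=\mu(\rho+p),\quad \dot\phi=[(1-\mu)(\rho+p)]^{1/4},\quad V=\rho-\rho_m-\tfrac34\dot\phi^4,\quad Q=-\dot\rho_m-3H\rho_m.$$

Then $\phi$ increases strictly, so $V$ is a function of $\phi$, and (4) holds. All the universes constructed below have strictly decreasing $H$, and so are realized in this way.

It therefore suffices to study scale factors. A *history* is a smooth $a(t)$, defined up to $t=\infty$, with $H>0$, $\dot H\le0$ and $\int^\infty dt/a<\infty$. It is *complete* if it starts from a big bang with a particle horizon, that is, if $a(0^+)=0$ and $\int_0^\infty dt/a<\infty$. Both (7) and $\Lambda$CDM are complete histories.

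## 3 Generalized Second Law on the Apparent and Event Horizons

The radius of the event horizon satisfies

$$R_E=a\int_t^\infty\frac{dt'}{a(t')},\qquad \dot R_E=\frac{R_E}{R_A}-1.$$

Since $a(t')\le a(t)e^{H(t)(t'-t)}$ for $t'\ge t$, we have Davies' inequality $R_E\ge R_A$. Equality holds at an instant only if the history is de Sitter from then on. Both radii are thus non-decreasing. If $H\to H_\infty>0$, then similarly $R_E\le1/H_\infty$, and both radii tend to $1/H_\infty$.

The differential equation for $R_E$ does not by itself single out the event horizon (see [18] for this issue in holographic dark energy). To express the boundary condition, define

$$\tau=\ln\frac a{R_E}=-\ln\int_t^\infty\frac{dt'}{a(t')}.$$

Then $\tau\to\infty$ as $t\to\infty$. In a complete history, $R_E\to0$ and $\tau$ has a finite limit as $t\to0$. Since $\dot\tau=1/R_E$, wherever $R_A<R_E$ we have

$$d\tau=\frac{R_A}{R_E-R_A}\,\frac{dR_E}{R_E}.\tag{8}$$

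This relation can be inverted. Let $r(R)$ be smooth and non-decreasing on $[R_1,R_*)$ or on $(0,R_*)$, with $0<r<R$ and $R_*\le\infty$. Define

$$d\tau=\frac{r}{R-r}\,\frac{dR}{R},\qquad dt=R\,d\tau,\qquad a=Re^\tau,\tag{9}$$

and suppose that $\tau\to\infty$ as $R\to R_*$. Then $t\to\infty$ as well, and

$$H=\frac{\dot R+1}{R}=\frac1r,\qquad a\int_t^\infty\frac{dt'}a=Re^\tau\int_\tau^\infty e^{-\tau'}d\tau'=R.$$

So (9) is a history with $R_E=R$ and $R_A=r(R)$. It is complete if the interval is $(0,R_*)$ and $\int d\tau$ converges at $R=0$.

As in [12], the entropy inside a sphere of radius $R$ is determined by the Gibbs relation at a temperature $T$:

$$T\dot S_I=4\pi R^2(\rho+p)(\dot R-HR).\tag{10}$$

The GSL requires that $S_{tot}=S(R)+S_I$ be non-decreasing.

On the apparent horizon we use $T_A=|1-q|/(4\pi R_A)$, again as in [12]. With $\dot R_A=1+q$, equations (5) and (10) give

$$T_A\dot S_{Atot}=4\pi(1+q)\left[\,|1-q|\,g(R_A)+2q\,g_0(R_A)\right].\tag{11}$$

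On the event horizon several temperatures are in use, and we allow

$$T_E=\frac{u(R_E)\,v(R_A)}{2\pi}$$

with any smooth positive $u$ and $v$. The choice $u=R^{\nu-1}$, $v=R^{-\nu}$ gives

$$T_E=\frac{(HR_E)^\nu}{2\pi R_E}.\tag{12}$$

Here $\nu=0$ is the temperature of [12], $\nu=1$ that of [19], and $\nu=2$ that of [20]. Define $F$ and $F_0$, up to constants, by

$$F'(R)=\frac{u(R)g(R)}{R},\qquad F_0'(R)=\frac{g_0(R)}{R^2v(R)}>0.$$

By (5) and (10), $T_E\dot S_I=-8\pi R_E^2g_0(R_A)\dot R_A/R_A^2$. Adding $\dot S=16\pi^2R_E\,g(R_E)\dot R_E$ to $\dot S_I$, we obtain

$$\dot S_{Etot}=\frac{16\pi^2R_E^2}{u(R_E)}\,\dot W,\qquad W=F(R_E)-F_0(R_A).\tag{13}$$

Thus the GSL holds on the event horizon exactly when $W$ is non-decreasing. This extends the monotone quantities of [9, 17].

## 4 Classification of the Corrected Entropies Allowed by the Generalized Second Law

### 4.1 At the Apparent Horizon

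If $g(R_A)\ge g_0(R_A)$, the bracket in (11) is at least $(1+q)g_0\ge0$. In particular, the GSL always holds on this horizon in entropic dynamics, as is familiar from [14].

Now take the model (7). Here

$$1+q=\frac{\epsilon\gamma(1+z)^\epsilon+3B(1+z)^3}{2H^2}$$

decreases strictly in time from $3/2$ to $\epsilon/2$. Hence $m=(1+q)/(1-q)$ lies between $\epsilon/(4-\epsilon)$ and $3$, while $S_0=8\pi^2/H^2$ runs over $(0,\infty)$. By (11), the GSL reads $g-1+m\ge0$.

For the logarithmic correction this is $\alpha\ge\beta/S_0-mS_0$. The supremum of the right side is $\infty$ for $\beta>0$ and $0$ for $\beta=0$. For $\beta<0$ it is $-\alpha_*$, where the bounds on $m$ give

$$\alpha_*=\min_{z>-1}\left(\frac{|\beta|}{S_0}+mS_0\right),\qquad 2\sqrt{\frac{|\beta|\epsilon}{4-\epsilon}}\le\alpha_*\le2\sqrt{3|\beta|}.$$

For the power-law correction the condition is $\frac\lambda2(R_\times H)^{\lambda-2}\le m$. It always holds for $\lambda\le0$. It fails as $H\to0$ if $0<\lambda<2$, and as $H\to\infty$ if $\lambda>2$.

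**Result 1.** *In the model (7), with the entropy (1), the GSL holds on the apparent horizon at all times if and only if either $\beta=0$ and $\alpha\ge0$, or $\beta<0$ and $\alpha\ge-\alpha_*$. With the entropy (2), it holds at all times if and only if $\lambda\le0$.*

The plots in [12] suggested that $\beta\le0$ suffices for every $\alpha$, and that small positive $\lambda$ is always allowed. Neither conclusion extends to the whole evolution.

### 4.2 At the Event Horizon

We return to arbitrary $S$, $g_0$, $u$ and $v$. For a real number $c$, the level curve $W=c$ is $R_A=r_c(R_E)$, where

$$r_c(R)=F_0^{-1}\big(F(R)-c\big).$$

We put $r_c=0$ if $F(R)-c\le\inf F_0$, and $r_c=\infty$ if $F(R)-c\ge\sup F_0$. Then $r_c$ is continuous with values in $[0,\infty]$, and smooth where it is finite and positive. Define

$$k_c(R)=\begin{cases}\dfrac{r_c}{R-r_c},&r_c<R,\\[2mm] \infty,&r_c\ge R,\end{cases}\qquad J_c(x,y)=\int_x^yk_c(R)\,\frac{dR}R.\tag{14}$$

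For $x\ge0$, let $L(x)=\sup\{y\ge x: g\ge0\text{ on }(x,y)\}$. This is the radius up to which the entropy keeps increasing. If $S$ increases everywhere, $L=\infty$.

We shall repeatedly use one observation. If a smooth curve $r(R)$ meets the diagonal $r=R$ at a finite $R_*>0$, then $|R-r|\le C|R_*-R|$ nearby. The integral (14), formed with that curve, therefore diverges just below $R_*$. We call this the *contact divergence*.

**The future: necessity.** Suppose that the GSL holds for $t\ge t_1$, and that $R_A=r_1<R_E=R_1$ at $t_1$. Put $c=W(t_1)$, so that $r_c(R_1)=r_1$.

The function $F(R_E)=W+F_0(R_A)$ is non-decreasing in time. Hence $g\ge0$ on the range of $R_E$, and $R_E\le L(R_1)$. Also, $W\ge c$ gives $R_A\le r_c(R_E)$.

If $r_c(R)\ge R$ at some value taken by $R_E$, the contact divergence gives $J_c(R_1,L(R_1))=\infty$. Otherwise $R_A\le r_c(R_E)<R_E$ for all $t\ge t_1$, and (8) gives

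$$\tau(t)-\tau(t_1)\le J_c(R_1,R_E(t)).$$

Since $\tau\to\infty$, in both cases

$$J_c\big(R_1,L(R_1)\big)=\infty.\tag{15}$$

**The future: sufficiency.** Let $0<r_1<R_1$ and $c=F(R_1)-F_0(r_1)$, and assume (15). On $[R_1,L(R_1))$ the function $F$ increases strictly. Let $R_*$ be the first point of this interval at which $r_c(R)=R$, or $L(R_1)$ if there is none. On $[R_1,R_*)$ the curve $r_c$ is smooth and strictly increasing, with $0<r_c<R$. Moreover $J_c(R_1,R_*)=\infty$, by the contact divergence or by (15). Thus (9) with $r=r_c$ gives a history with the prescribed initial radii. It has $W\equiv c$, so it obeys the GSL.

**Complete histories: necessity.** Let a complete history obey the GSL at all times. Since $R_E\to0$ at the big bang, $R_E$ is not constant, so $R_A<R_E$ at some time $t_1$. The same then holds at all earlier times. Put $R_1=R_E(t_1)$ and $c=W(t_1)$.

As before, $g\ge0$ on the range of $R_E$. Hence $R_1<L(0)=L(R_1)$, and (15) holds. For $t\le t_1$ we have $W\le c$, and so $r_c(R_E)\le R_A<R_E$. Now (8) gives $J_c(0,R_1)\le\tau(t_1)-\tau(0^+)$. Therefore

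$$J_c(0,R_1)<\infty,\qquad J_c\big(R_1,L(0)\big)=\infty.\tag{16}$$

**Complete histories: sufficiency.** Assume (16) for some $c$ and some $0<R_1<L(0)$. Then $r_c<R$ on $(0,R_1)$, since otherwise $k_c=\infty$ on an open set or there is a contact divergence. On $(0,L(0))$ the function $F$ increases strictly, and $r_c$ is non-decreasing. If $r_c>0$ on this interval, set $r=r_c$.

Otherwise $r_c=0$ on some interval $(0,R_0]$, where we may take $R_0<\min\{1,L(0)\}$. Then $F_0(0^+)$ is finite and $F(R_0)-c\le F_0(0^+)$. Let $h(R)=\frac{d}{dR}[F_0(R^2)]>0$. Choose a smooth function $0<\theta\le1$ that equals $h/(h+F')$ on $(0,R_0/2]$ and equals $1$ for $R\ge R_0$. Define $r$ by

$$F_0(r(R))=F_0(0^+)+\int_0^R\theta F'\,dR',$$

with $r=\infty$ once the right side reaches $\sup F_0$. This curve has three properties.

* On $(0,R_0/2]$ we have $\theta F'\le h$, so $0<r\le R^2$.
* For $R\ge R_0$ the right side is at least $F_0(0^+)+F(R)-F(R_0)\ge F(R)-c$. Hence $r\ge r_c$ throughout.
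* While $r$ is finite, it increases strictly and $\frac{d}{dR}[F(R)-F_0(r)]=(1-\theta)F'\ge0$.

In either case, $r<R$ near zero and $\int d\tau$ in (9) converges there. Stop the curve at its first contact with the diagonal, or at $L(0)$ if there is none. Then $\int d\tau$ diverges at the upper end, by the contact divergence or by $r\ge r_c$ and (16). So (9) is a complete history with non-decreasing $W$. We have proved the main result.

**Result 2.** *Let $S$, $g_0$, $u$ and $v$ be as in Sections 2 and 3.*

*(a) Given $0<r_1<R_1$, put $c=F(R_1)-F_0(r_1)$. There is a history that starts from $R_A=r_1$, $R_E=R_1$ and obeys the GSL on the event horizon at all later times if and only if (15) holds.*

*(b) There is a complete history that obeys the GSL on the event horizon at all times if and only if (16) holds for some real $c$ and some $R_1\in(0,L(0))$.*

*When these conditions hold, the history can be realized by the field $\mathcal L=X^2-V(\phi)$ interacting with dust.*

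We call an entropy *admissible* if it meets the condition in (b).

### 4.3 At the Event Horizon with Einstein Dynamics

Take $g_0=1$ and $T_E=1/(2\pi R_E)$, which is the setting of [12]. Then $F'=g/R^2$, $F_0=-1/R$ and $W=F(R_E)+H$. Writing $Y=HR_E$, the GSL at one instant is

$$(1+q)Y^2\le g(R_E)(Y-1).\tag{17}$$

Admissibility requires $L(0)>0$. For $0<R_1<L(0)$, put

$$\Phi(R)=\int_R^{R_1}\frac{g(y)}{y^2}\,dy,$$

and normalize $F=-\Phi$. Wherever it is finite, $k_c=[R(\Phi+c)-1]^{-1}$. Since $\Phi$ is positive and decreasing on $(0,R_1)$, we have $\Phi+|c|\le C\Phi$ near zero. Thus (16) implies

$$\int_0\frac{dR}{R^2\,\Phi(R)}<\infty.\tag{18}$$

Here only convergence at $R=0$ is meant, and it does not depend on $R_1$.

Conversely, (18) implies

$$\frac1{R\Phi(R)}\le2\int_R^{2R}\frac{dy}{y^2\Phi(y)}\longrightarrow0\qquad(R\to0).$$

For $c=1/R_1$ we then have $k_c\sim1/(R\Phi)$, so $J_c$ converges near zero. Also $r_c(R_1)=R_1$, which gives a contact divergence. So (16) holds with a smaller radius in place of $R_1$, and the resulting history has $R_E<R_1$.

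Next suppose only that the GSL holds from some instant on, at which $R_E=R$ and $x=Y-1>0$. With $c$ equal to $W$ at that instant,

$$\frac1{r_c(y)}-\frac1y=\frac xR-\int_R^y\frac{g(s)-1}{s^2}\,ds\tag{19}$$

as long as $r_c$ is finite. Define

$$M(R)=\sup_{y\ge R}\;R\int_R^y\frac{g(s)-1}{s^2}\,ds\in[0,\infty].$$

If $x>M$, then (19) is at least some $\eta>0$ for all $y\ge R$. This gives $k_c(y)\le1/(\eta y)$, contradicting (15). Hence $x\le M$. We insert this in (17), noting that $x/(1+x)^2$ increases up to its maximum at $x=1$, and obtain (20) below.

If $0<x<M$ and $g\ge0$ on $(R,\infty)$, then (19) has a zero, so (15) holds. The corresponding history with $W\equiv c$ gives equality in (17).

**Result 3.** *Assume Einstein dynamics and $T_E=1/(2\pi R_E)$.*

*(a) An entropy is admissible if and only if $g\ge0$ near $R=0$ and (18) holds.*

*(b) Let the GSL hold on the event horizon from some instant on, and let the history not be de Sitter from that instant. Then, at that instant,*

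$$0<HR_E-1\le M(R_E),\qquad 1+q\le g(R_E)\frac{\bar M}{(1+\bar M)^2},\quad \bar M=\min\{M(R_E),1\}.\tag{20}$$

*If $M(R_E)>0$ and $g\ge0$ beyond $R_E$, neither upper bound can be lowered.*

For example, if $g\sim(\ln1/R)^s$ as $R\to0$, then $\Phi\sim R^{-1}(\ln1/R)^s$, and the entropy is admissible exactly when $s>1$. No entropy with bounded $g$ near zero is admissible, and $A^\delta$ is admissible exactly when $\delta<1$.

**Logarithmic correction.** By (3), the entropy (1) is admissible exactly when $\beta<0$, or $\beta=0$ and $\alpha>0$. In these cases $g\ge1$ near zero, so for small $R_1$ the history obeys the GSL on both horizons. However, for all $\alpha$ and $\beta$,

$$M(R)\le\frac{|\alpha|}{3S_0}+\frac{|\beta|}{5S_0^2}.$$

Today $S_0(R_E)\ge8\pi^2/H_0^2\sim10^{122}$. For coefficients of order unity, (20) therefore requires $1+q\lesssim10^{-122}$, whereas the observed $1+q$ is about $0.5$. No Lagrangian or interaction in our class can remove this conflict.

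**Power-law correction.** As $R\to0$, we have $g\to1$ for $\lambda<2$ and $g\to-\infty$ for $\lambda>2$. So (2) is never admissible. For $\lambda\ge0$ we also have $M=0$, and only de Sitter space obeys the GSL throughout its future.

**The model (7).** By (17), the GSL reads $g(R_E)\ge g_E$, where $g_E=(1+q)Y^2/(Y-1)$. With $N=\ln a$,

$$Y(N)=\int_0^\infty\exp\left(\int_N^{N+s}q\,dN'\right)ds.$$

Since $q$ decreases strictly to $\epsilon/2-1$, $Y$ exceeds $2/(2-\epsilon)$ and tends to this value. Also $qY>-1$. This is trivial for $q\ge0$, and for $q<0$ the integral gives $Y<-1/q$. Hence

$$g_E>Y>\frac2{2-\epsilon}>1,\qquad \lim_{t\to\infty}g_E=\frac2{2-\epsilon}.$$

At early times $R_E\propto a$ and $H\propto a^{-3/2}$ to leading order, so $g_E\sim\frac32Y\propto R_E^{-1/2}$. Comparison with (3) now gives the following.

* With (1), the GSL fails at all sufficiently late times, however large $\alpha$ and $\beta$ are. It holds at sufficiently early times exactly when $\beta<0$, or $\beta=0$ and $\alpha>0$.
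* With (2) and $\lambda\ge0$, it fails at every instant.
* With (2) and $\lambda<0$, it fails at sufficiently early times and holds at sufficiently late times.

### 4.4 At the Event Horizon with Entropic Dynamics

Now let $g_0=g>0$, and use the temperature (12) with $n=3-\nu>0$. After rescaling $W$ by a positive constant,

$$F_0=F,\qquad F'(R)=R^{-n}S'(R),\qquad F(1)=0.$$

Put $\ell=\ln R$ and $\sigma=dF/d\ell=R^{1-n}S'(R)$. For the temperature of [12], $n=3$, and $\sigma$ is proportional to the derivative of the entropy with respect to the volume.

Only $c>0$ is relevant, since $r_c\ge R$ otherwise. For $c>0$ the function $k_c$ is finite and continuous, and $L=\infty$. The integral (14) becomes

$$J_c=\int\frac{d\ell}{e^{\Delta_c(\ell)}-1},\qquad \int_{\ell-\Delta_c(\ell)}^{\ell}\sigma\,d\ell'=c,\tag{21}$$

where $\Delta_c=\ln(R/r_c)$, and $\Delta_c=\infty$ if the second equation has no solution. Since $r_c$ is non-decreasing and $k_c\ge r_c/R$,

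$$k_c(e^{\ell'})\ge e^{-\Delta_c(\ell)-1}\qquad\text{for }\ell\le\ell'\le\ell+1.\tag{22}$$

**Slow growth.** Suppose that $S=o(R^n/\ln\ln R)$ as $R\to\infty$. For large $\ell$,

$$F(e^\ell)-F(e^{\ell-1})\le e^{-n(\ell-1)}\left[S(e^\ell)-S(1)\right]=o(1/\ln\ell).$$

Summing $\lceil2\ln\ell\rceil$ consecutive increments shows that the integral of $\sigma$ over $[\ell-2\ln\ell,\ell]$ tends to zero. For every $c>0$ we thus have $\Delta_c>2\ln\ell$, and $k_c<1/(\ell^2-1)$, at large $\ell$. So (15) always fails.

**Fast growth.** Suppose that $S\ge\kappa R^n/\ln\ln R$ at large $R$, with $\kappa>0$. Integration by parts gives

$$F(R)=\text{const}+\frac{S}{R^n}+n\int^R\frac{S(y)}{y^{n+1}}\,dy\ \ge\ \big(n\kappa-o(1)\big)\frac{\ell}{\ln\ell}.$$

Take $c=n\kappa/3$, and define $\ell_j$ by $F(e^{\ell_j})=jc$ for $j=0,1,2,\dots$. For large $j$ we have $\ell_j/\ln\ell_j\le j/2$, and hence $\ell_j\le\frac23j\ln j$. Put $d_j=\ell_j-\ell_{j-1}=\Delta_c(\ell_j)$. By convexity of the exponential,

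$$\sum_{i=1}^je^{-d_i}\ge j\,e^{-\ell_j/j}\ge j^{1/3}\longrightarrow\infty.$$

If $d_j\le1$ infinitely often, (22) gives $k_c\ge e^{-2}$ on infinitely many disjoint unit intervals of $\ell$. Otherwise the intervals $[\ell_j,\ell_j+1]$ are eventually disjoint, and by (22) each contributes at least $e^{-d_j-1}$ to $J_c$. In both cases (15) holds, with $r_1=1$ and $R_1=e^{\ell_1}$.

**Both ends together.** Suppose that the limits

$$\kappa_0=\lim_{R\to0}\sigma\ln|\ln R|,\qquad \kappa_\infty=\lim_{R\to\infty}\sigma\ln|\ln R|\tag{23}$$

exist in $[0,\infty]$. Consider either end, and call its limit $\kappa$. For fixed $s>0$, the integral of $\sigma$ over $[\ell-s\ln|\ell|,\ell]$ tends to $s\kappa$, because $\ln|\ell'|/\ln|\ell|\to1$ uniformly on that interval.

If $c<\kappa$, the choice $s=1$ gives $\Delta_c\le\ln|\ell|$ and $k_c\ge1/|\ell|$ eventually, so (21) diverges at that end. If $c>\kappa$, choose $s>1$ with $s\kappa<c$. Then $k_c\le1/(|\ell|^s-1)$ eventually, and (21) converges there. Hence (16) holds whenever $\kappa_0<c<\kappa_\infty$, and it requires $\kappa_0\le c\le\kappa_\infty$ with $0<c<\infty$.

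**Energy density.** In a non-de Sitter history obeying the GSL, $W$ stays above a positive constant at late times. If $H\to H_\infty>0$, both radii would tend to $1/H_\infty$, and $W$ would tend to zero. Thus $R_A\to\infty$. By (6), $\rho$ is then bounded below exactly when

$$\int_1^\infty\frac{S'(R)}{R^4}\,dR<\infty.\tag{24}$$

**Result 4.** *Assume entropic dynamics with $g>0$, and the temperature (12) with $n=3-\nu>0$.*

*(a) If $S=o(R^n/\ln\ln R)$ as $R\to\infty$, a history that obeys the GSL on the event horizon from some instant on is de Sitter from that instant. If $S\ge\kappa R^n/\ln\ln R$ for some $\kappa>0$ and all large $R$, there is a non-de Sitter history that obeys the GSL on both horizons throughout its future.*

*(b) Let the limits (23) exist. The entropy is admissible if $\kappa_0<\kappa_\infty$. It is not admissible if $\kappa_0>\kappa_\infty$, if $\kappa_0=\infty$, or if $\kappa_\infty=0$.*

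*(c) In any non-de Sitter history that obeys the GSL on the event horizon, the constant in (6) can be chosen to make $\rho\ge0$ at all times if and only if (24) holds.*

Entropies not covered by (a) or (b) are decided by Result 2 and (21). The assumption that $g>0$ at all radii loses no complete history. Indeed, (5) requires $g>0$ on the range of $R_A$, and the argument preceding (24) shows that this range must be $(0,\infty)$.

For $S\propto A^\delta$ we have $\sigma\propto R^{2\delta-n}$. This entropy is admissible exactly when $\delta>n/2$, and (24) holds exactly when $\delta<2$.

An explicit example for $n=3$ and $\delta>3/2$ is obtained from (9) with

$$r=\frac RY,\qquad Y=Y_\infty+R^{-1/2},\qquad Y_\infty^{\,2\delta-3}\ge\tfrac32.$$

Here $d\ln r/d\ln R=1+\frac12(1-Y_\infty/Y)\le Y^{2\delta-3}$, so $W\propto R^{2\delta-3}-r^{2\delta-3}$ is non-decreasing. The integral $\int d\ell/(Y-1)$ converges at $-\infty$ and diverges at $+\infty$, so the history is complete. From $1+q=(1-1/Y)\,d\ln r/d\ln R$, it begins with $q=1/2$ and ends accelerating with $q=-1/Y_\infty$.

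Finally, for $n=3$ no entropy is admissible in both dynamics. By (22), convergence of (21) at $-\infty$ forces $\Delta_c>1$ for all sufficiently negative $\ell$. The increments of $F$ over unit intervals of $\ell$ are then at most $c$. Hence $\Phi=O(|\ln R|)$, and (18) fails.

## 5 Discussions

We have replaced the testing of individual models by a necessary and sufficient condition on the entropy itself. Result 2 applies to every Lagrangian and interaction that respect the null energy condition, to every Friedmann equation of the form (5), and to every temperature that factorizes in the two horizon radii. The mechanism is that the GSL puts a lower bound on the expansion speed of the event horizon, while a surface that expands too fast cannot be an event horizon.

For $T_E=1/(2\pi R_E)$, the table shows when a complete history can obey the GSL on the event horizon.

| Entropy | Einstein dynamics | Entropic dynamics |
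|---|---|---|
| Logarithmic correction (1) | $\beta<0$, or $\beta=0$ and $\alpha>0$ | never |
| Power-law correction (2) | never | never |
| Tsallis, $A^\delta$ | $\delta<1$ | $\delta>3/2$; with $\rho\ge0$, $3/2<\delta<2$ |
| Barrow | never | never |
| Any with $g\to1$ as $R\to0$ (area law, Rényi, Kaniadakis) | never | never |

In Sections 4.1 and 4.3 we found the exact parameter ranges in which the model of [12] obeys the GSL at all times on the apparent horizon, and showed that there are none on the event horizon. The failure reported in [12] for the logarithmic correction is not peculiar to that model. With coefficients of order unity, every history that has the observed $H$ and $q$ today violates the GSL on the event horizon now or later.

In Section 4.4 the entropy was allowed to act on the dynamics. The GSL then holds automatically on the apparent horizon, so that horizon selects nothing. The event horizon gives the threshold $R^3/\ln\ln R$, which becomes $R^2/\ln\ln R$ for the temperature $H/2\pi$.

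These conclusions concern flat homogeneous backgrounds. They rest on the Gibbs relation (10) with a single temperature, an assumption shared with [12] and examined critically in [21]. A negative result may therefore be read as evidence against the entropy, against that assumption, or against the event horizon as a thermodynamic boundary. The statements on complete histories use the classical equations down to the big bang, whereas Results 2(a), 3(b) and 4(a) do not. We make no claim about the perturbative stability or observational viability of the histories constructed here.
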